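# Ward identities and the $B_2$ differential equation for Dotsenko–Fateev integrals via integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two theorems of Cerclé on Dotsenko–Fateev integrals attached to a simple Lie algebra $\mathfrak g$: the local and global $W$-algebra Ward identities, and the fourth-order Fuchsian equation for $\mathfrak g=B_2$.

Both follow from one rule of integration by parts. The Ward identities become the residue theorem for a rational function. The $B_2$ equation comes from seven elementary relations, with no $W$-algebra, singular vectors or computer algebra.

The same relations show that the $B_2$ integral also solves a hypergeometric equation of order three.

## 1. Introduction

### 1.1. Dotsenko–Fateev integrals and their symmetries

Since the work of Belavin–Polyakov–Zamolodchikov [BPZ], two-dimensional Conformal Field Theories have been studied through the linear constraints that symmetry imposes on correlation functions. For a free field with screening charges these functions are explicit integrals [DF]. Cerclé [Cer] established two such constraints for integrals over the complex plane in higher rank, and our purpose is to prove them directly.

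Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$ and simple roots $e_1,\dots,e_r$, long roots having squared norm $2$. Let $\rho,\rho^\vee$ be the Weyl and co-Weyl vectors. For $\gamma\in\mathbb C^*$ set
$$Q=\gamma\rho+\tfrac2\gamma\rho^\vee,\qquad \Delta_\alpha=\langle\tfrac\alpha2,Q-\tfrac\alpha2\rangle .$$
Take distinct points $z_1,\dots,z_N\in\mathbb C$ with charges $\alpha_1,\dots,\alpha_N\in\mathfrak h$. Add *screening variables* $x_1,\dots,x_n$, of which $n_i$ have charge $\gamma e_i$. Write $\beta_u$ for the charge of a point $u$ of either kind. Under the neutrality condition
$$\sum_u\beta_u=2Q\tag{1.1}$$
the correlation function is
$$\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle=\int_{\mathbb C^n}\Omega\,d^{2n}x,\qquad \Omega=\prod_{\{u,v\}}|u-v|^{-\langle\beta_u,\beta_v\rangle}.\tag{1.2}$$
If an insertion is at infinity, the factors containing it are omitted.

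### 1.2. From Ward identities to differential equations

**1.2.1. Ward identities.** Currents and descendant fields are recalled in Section 3.1. The currents include the generators $\mathbf W^{(s)}$ of [Cer]. For a current $W$, abbreviate
$$W^{(k)}_{-m}=\Big\langle W_{-m}V_{\alpha_k}(z_k)\prod_{l\ne k}V_{\alpha_l}(z_l)\Big\rangle .$$

**Theorem 1.1** ([Cer, Theorem 1.2]). *Assume (1.1) and that (1.2) converges absolutely. Let $W$ be a current of spin $s$. Then the limits defining the $W^{(k)}_{-m}$ exist, and*
$$W^{(1)}_{-s}=\sum_{k=2}^N\sum_{i=1}^s\frac{W^{(k)}_{i-s}}{(z_1-z_k)^i},\qquad \sum_{k=1}^N\sum_{i=0}^{s-1}\binom{\ell}{i}z_k^{\ell-i}\,W^{(k)}_{i+1-s}=0\quad(0\le \ell\le 2s-2).$$

The case $\alpha_1=0$ is the Ward identity for the current $W(z_1)$ itself.

**1.2.2. The case of $B_2$.** Here $\langle e_1,e_1\rangle=2$, $\langle e_2,e_2\rangle=1$ and $\langle e_1,e_2\rangle=-1$. The fundamental weights are $\omega_1=\omega_1^\vee$ and $\omega_2=\frac12\omega_2^\vee$. Take $\alpha^*=-\gamma\omega_2$, $\alpha_2=-\gamma\omega_1$ and
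$$\mathcal H(z)=|z|^{\langle\alpha^*,\alpha_1\rangle}|z-1|^{\langle\alpha^*,\alpha_2\rangle}\big\langle V_{\alpha^*}(z)V_{\alpha_1}(0)V_{\alpha_2}(1)V_{\alpha_3}(\infty)\big\rangle .$$
Put $h_1=h_5=\omega_2$, $h_2=h_1-e_2$, $h_3=h_2-e_1$, $h_4=h_3-e_2$, and
$$A_k=\tfrac\gamma2\langle\alpha^*+\alpha_1+\alpha_2-Q,h_1\rangle+\tfrac\gamma2\langle\alpha_3-Q,h_k\rangle,\qquad B_k=1+\tfrac\gamma2\langle\alpha_1-Q,h_1-h_{k+1}\rangle,$$
$$\kappa=\tfrac{\gamma^2}4,\qquad a=\tfrac\gamma2\langle Q-\alpha_1,e_1\rangle,\qquad b=\tfrac\gamma2\langle Q-\alpha_1,e_2\rangle,\qquad\delta=\Delta_{\alpha_3}-\Delta_{\alpha^*+\alpha_1+\alpha_2}.$$
With $\theta=z\partial_z$, define three polynomials in $\theta$:
$$P_\infty=\prod_{k=1}^4(\theta+A_k),\qquad P_0=\prod_{k=1}^4(\theta+B_k-1),$$
$$U=2\theta(\theta-b)-2\theta(\delta-\theta)+(\delta-\theta)(\delta-\theta-a).$$

**Theorem 1.2** ([Cer, Theorem 1.3], with the coefficients in closed form). *Assume (1.1) and that the integral defining $\mathcal H$ converges absolutely. Then $\mathcal H$ is smooth on $\mathbb C\setminus\{0,1\}$ and $\mathcal D\mathcal H=0$, where*
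$$\mathcal D=z^2P_\infty+P_0-z\big(P_\infty+P_0-\kappa(1+3\kappa)U\big).\tag{1.3}$$
*This operator is Fuchsian. Its exponents are $0,1-B_1,1-B_2,1-B_3$ at $z=0$, the $A_k$ at $z=\infty$, and $0,\,1,\,2+\frac{5\gamma^2}4,\,3+\frac{3\gamma^2}4$ at $z=1$.*

This is the form stated in [Cer], with $\tilde A_k=A_k$ and with the $1-\tilde B_k$ the roots of $P_0-\kappa(1+3\kappa)U$.

**1.2.3. Method and earlier work.** In [Cer], Theorem 1.1 is reached through a correspondence between Gaussian Free Fields and vertex algebras, followed by Operator Product Expansions and estimates of boundary terms. Theorem 1.2 then requires the spin-four current, its singular vectors and the inversion of the global Ward identities, which are computed in Mathematica. We use none of these results. Our only non-elementary input is resolution of singularities, and the proofs of the two theorems are otherwise independent of each other.

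The techniques have well-known origins.

- Regularization by complex powers is due to Atiyah [At] and Bernstein–Gelfand [BG]. See [HL, Ba] for its link with principal values, and [BVZ, Yao] for Coulomb gas integrals. The sectors in Section 2 are in the style of Hepp [He].
- Deriving $W$-constraints from screening charges by moving a contour is standard in physics; see for instance [CKR].
- The path functions of Section 4 are trigonometric versions of the Schechtman–Varchenko weight functions [SV], and their relations are fragments of the Knizhnik–Zamolodchikov equations.
- In rank one, equations for such integrals are obtained from total derivatives in [Ao, Mi, Iv]. For hypergeometric equations in type $A$, see [FL].

### 1.3. An additional result, and the scope of this note

Let $c=\delta-2a-3b-2\kappa$ and $\Pi=\frac1{3\kappa}\big(P_0-P_\infty-\kappa(\theta+c)U\big)$.

**Proposition 1.3.** *The polynomial $\Pi$ is a monic cubic. Under the assumptions of Theorem 1.2, $\mathcal H$ solves the equation of ${}_3F_2$ type*
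$$\big(\Pi+\kappa U-z\,\Pi\big)\mathcal H=0 .$$

We have not found this statement in the literature.

Theorem 1.1 of [Cer] restates the Feigin–Frenkel structure theorem [FF] in probabilistic notation. We do not reprove it, and it serves here only as a source of currents. Nor do we treat the variants of Theorem 1.2 for other degenerate weights, which [Cer] mentions without formulas.

## 2. Integration by parts: an analytic viewpoint

Both theorems involve multiplying $\Omega$ by rational functions, which may destroy integrability. In this section we extend the integral to such products so that total derivatives integrate to zero.

### 2.1. The general setting

Let $\Omega$ be any product of complex powers of the distances $|u_i-u_j|$ and $|u_j-z_k|$. Here $u\in\mathbb C^n$ varies and the marked points $z_1,\dots,z_N$ are fixed. Let $\mathcal C\subset X=(\mathbb P^1)^n$ be the set where all these points are finite and distinct. Let $\mathcal O$ be the ring generated by the $u_j$, $(u_i-u_j)^{-1}$ and $(u_j-z_k)^{-1}$.

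Fix an open set $X_0\subset X$ on which $\Omega$ is Lebesgue integrable. Let $\mathcal A$ be the span of the functions $\chi R$ with $\chi\in C_c^\infty(X_0)$ and $R\in\mathcal O$. It is stable under
$$\nabla_jf=\Omega^{-1}\partial_{u_j}(\Omega f).$$
Finally, let $\mathbb C_\varepsilon$ be the plane with the discs of radius $\varepsilon$ about the marked points removed.

**Proposition 2.1.** *There is a linear form $I$ on $\mathcal A$ such that:*

1. *$I(\chi)=\int\chi\,\Omega$ for $\chi\in C_c^\infty(X_0)$;*
2. *$I(\nabla_jf)=0$ for all $f\in\mathcal A$ and all $j$;*
3. *if $X_0=X$ and $R$ is a polynomial in $(u_1-z_k)^{-1},\dots,(u_n-z_k)^{-1}$ for one fixed $k$, then $\int_{\mathbb C_\varepsilon^n}R\,\Omega\to I(R)$ as $\varepsilon\to0$.*

We use Hironaka's theorem [Hi] in the following form. There are a compact complex manifold $Y$ and a holomorphic map $Y\to X$ that is an isomorphism over $\mathcal C$, such that the preimage of $X\setminus\mathcal C$ is a divisor with normal crossings.

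### 2.2. Construction of the linear form

Let $\sigma$ be a smooth positive function on $\mathbb C$, equal to $1$ near the marked points and to $|u|^2$ near infinity. The function
$$\Xi=\prod_{i<j}|u_i-u_j|^2\prod_{j,k}|u_j-z_k|^2\prod_j\sigma(u_j)^{-n-N}$$
is smooth on $X$ and vanishes exactly off $\mathcal C$. For $f\in\mathcal A$ and $\operatorname{Re}\tau$ large, set $F_f(\tau)=\int\Xi^\tau f\,\Omega$.

Take a small chart of $Y$ over $X_0$ in which the divisor is $v_1\cdots v_l=0$. Each of $u_i-u_j$, $u_j-z_k$ and the Jacobian is a Laurent monomial in $v_1,\dots,v_l$ times a holomorphic unit. By a partition of unity, $F_f(\tau)$ is therefore a finite sum of integrals
$$\int\prod_{i\le l}|v_i|^{2\mu_i+2d_i\tau}\,v_i^{-\nu_i}\;\psi(v,\tau)\,d^{2n}v .$$
Here $d_i\ge1$ and $\nu_i\ge0$ are integers, and $\psi$ is smooth and compactly supported in $v$ and entire in $\tau$. The exponents $\mu_i$ come from $\Omega\,d^{2n}u$, so integrability gives $\operatorname{Re}\mu_i>-1$.

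A Taylor polynomial of degree less than $\nu_i$ in $(v_i,\bar v_i)$ has no Fourier mode of order $\nu_i$ in $\arg v_i$. Hence the average of $\psi\prod v_i^{-\nu_i}$ over the arguments of $v_1,\dots,v_l$ is bounded, locally uniformly in $\tau$. Integrating over these arguments first continues $F_f$ holomorphically to a half-plane $\operatorname{Re}\tau>-\tau_0$ with $\tau_0>0$. We define
$$I(f)=F_f(0).$$

For $f=\chi$ the integrals converge absolutely on that half-plane, which proves (1). For $\operatorname{Re}\tau$ large, $\Xi^\tau f\Omega$ is $C^1$ on $\mathbb C^n$ and decays at infinity with its derivatives. Ordinary integration by parts gives
$$F_{\nabla_jf}(\tau)=-\tau\,F_{f\,\partial_{u_j}\log\Xi}(\tau).$$
Since $\partial_{u_j}\log\Xi\in\mathcal O+C^\infty(X)$, both sides continue to $\tau=0$. This proves (2).

### 2.3. Removing small discs

To prove (3), we may take $z_k=0$ and $R=\prod u_j^{-\nu_j}$. Fix $\varrho>0$ such that $\sigma=1$ on $|u|\le\varrho$ and the other marked points have modulus greater than $2\varrho$. Let $\varepsilon<\varrho$, and put $r_j=\min(|u_j|,\varrho)$ and $r_{n+1}=\varrho$.

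Cut $\mathcal C$ into finitely many sectors according to the order of the $r_j$, say $r_1\le\dots\le r_n$, and to the set of *gaps*. A gap is an index $q$ with $r_q<r_{q+1}/2$.

For each gap $q$, multiply $u_1,\dots,u_q$ by a number $\zeta_q$ of modulus one. This torus action preserves the sector, the set $\mathbb C_\varepsilon^n$, Lebesgue measure and each $\sigma(u_j)$. So we may replace $\Xi^\tau R\,\Omega$ by its torus average $M(u,\tau)$. We claim that, locally uniformly in $\tau$,
$$|M(u,\tau)|\le C\,|\Xi^\tau\Omega(u)|.\tag{2.1}$$

With $N_q=\nu_1+\dots+\nu_q$, the action multiplies $R$ by $\prod\zeta_q^{-N_q}$, and
$$|R|\le C\prod_{q\text{ gap}}(r_{q+1}/r_q)^{N_q}.$$
It multiplies $\Xi^\tau\Omega$ by a product $K(\zeta)$ of factors
$$(1-\zeta_J\omega)^\lambda\,(1-\bar\omega/\zeta_J)^\lambda\,|1-\omega|^{-2\lambda},\qquad \zeta_J=\prod_{q\in J}\zeta_q .$$
Here $\omega$ is a ratio $u_j/u_l$ with $j<l$, or the ratio of $u_j$ to another marked point, and $J$ is the nonempty set of gaps separating the two points. Thus $|\omega|\le\prod_{q\in J}r_q/r_{q+1}$.

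On the region $1\le|\zeta_q|\le r_{q+1}/(2r_q)$, both $|\zeta_J\omega|$ and $|\bar\omega/\zeta_J|$ are at most $\frac12$. So $K$ is holomorphic and uniformly bounded there. By Cauchy's estimate, its coefficient of $\prod\zeta_q^{N_q}$ is at most $C\prod_{q\text{ gap}}(r_q/r_{q+1})^{N_q}$. This proves (2.1).

The right side of (2.1) is integrable for $\operatorname{Re}\tau>-\tau_0$. By dominated convergence, $\int_{\mathbb C_\varepsilon^n}\Xi^\tau R\,\Omega$ tends to $\int M(\cdot,\tau)$, which is holomorphic on this half-plane. The limit equals $F_R(\tau)$ for large $\operatorname{Re}\tau$, hence also at $\tau=0$. ∎

## 3. From screening operators to Ward identities

We first write out the definitions of currents and descendants in terms of functions. The Ward identities then reduce to a residue computation.

### 3.1. Currents and descendants

**3.1.1. Currents.** Let $W$ be a polynomial in the coordinates of $\varphi',\varphi'',\dots$, homogeneous of weight $s\ge1$ when $\varphi^{(m)}$ has weight $m$. Write $W[\varphi](t)$ for its value on an $\mathfrak h$-valued holomorphic germ $\varphi$ at $t$. We call $W$ a *current of spin $s$* if, for all germs $\varphi$, all $\beta\in\{\gamma e_1,\dots,\gamma e_r\}$ and all Möbius maps $\psi$,
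$$\operatorname*{Res}_{x=t}\ e^{\langle\beta,\varphi(x)\rangle}\,W\big[\varphi-\tfrac\beta2\log(\cdot-x)\big](t)=0,\tag{S}$$
$$W\big[\varphi\circ\psi+\tfrac Q2\log\psi'\big](t)=\psi'(t)^s\,W[\varphi](\psi(t)).\tag{M}$$

These are the usual conditions $Q_iW=0$ and $L_1W=0$. To see this, view the Fock space as the polynomials in the Taylor coefficients $\varphi_m$, $m\ge1$, of $\varphi$ at $0$.

The vertex operator of charge $\beta$ at $x$ replaces $\varphi(t)$ by $\varphi(t)-\frac\beta2\log(1-t/x)$ and then multiplies by $e^{\langle\beta,\varphi(x)\rangle}$. So (S) says that $W$ is killed by the screening operators $Q_i$.

The Virasoro operator
$$L_1=\langle Q,\partial_{\varphi_1}\rangle+\sum_{m\ge1}m\langle\varphi_m,\partial_{\varphi_{m+1}}\rangle$$
generates the substitution in (M) along $\psi(t)=t/(1-\epsilon t)$. So $L_1W=0$ gives (M) for these maps at $t=0$. The general case follows by composing with translations and dilations, for which (M) is immediate.

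The generators $\mathbf W^{(s)}$ of [Cer] are chosen in the kernel of the $Q_i$ and of $L_1$, so they are currents in this sense.

**3.1.2. Descendants.** From now on let
$$\varphi(t)=-\tfrac12\sum_u\beta_u\log(t-u),$$
summed over marked points and screening variables. The vertex operators shift the mean of the holomorphic derivative of the free field to $\varphi'$. The expectation of a Wick polynomial is its value at the mean. Hence inserting $W(t)$ multiplies $\Omega$ by the rational function $W[\varphi](t)$.

Descendants are the Laurent coefficients of this insertion. Write
$$W[\varphi](t)=\sum_{m\ge0}R_{k,m}\,(t-z_k)^{m-s}$$
near $z_k$. The definition of [Cer, Section 5.1.3] then reads
$$W^{(k)}_{-m}=\lim_{\varepsilon\to0}\int_{\mathbb C_\varepsilon^n}R_{k,m}\,\Omega\,d^{2n}x .$$

### 3.2. Proof of Theorem 1.1

Apply Proposition 2.1 to the screening variables, with $X_0=X$. Each $R_{k,m}$ is a polynomial in the $(x_j-z_k)^{-1}$. So the limits exist and $W^{(k)}_{-m}=I(R_{k,m})$.

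Let $f(t)$ be $(t-z_1)^{-1}$, or $t^\ell$ with $0\le\ell\le2s-2$. We sum the residues of $f\,W[\varphi]$.

*At infinity.* By (1.1), the function $\varphi(1/t)+\frac Q2\log(-t^{-2})$ equals $-\frac12\sum_u\beta_u\log(1-ut)$ up to a constant. It is thus holomorphic at $0$. By (M), $W[\varphi](t)=O(t^{-2s})$ as $t\to\infty$, and there is no residue.

*At a screening variable $x=x_j$ of charge $\beta$.* Write $\varphi=\hat\varphi-\frac\beta2\log(\cdot-x)$, where $\hat\varphi$ does not depend on $x$. Then
$$W[\varphi](t)=\sum_{m=0}^{s-1}\frac{g_m}{(t-x)^{m+1}}+(\text{holomorphic in }(t,x)\text{ near }t=x),\qquad g_m\in\mathcal O .$$
The function $E(x)=e^{\langle\beta,\hat\varphi(x)\rangle}$ satisfies $E'/E=\partial_x\log\Omega$, so $\nabla_j=E^{-1}\partial_xE$. Condition (S) for the germ $\hat\varphi$ therefore says that $\sum_m(-\nabla_j)^mg_m/m!=0$. By Proposition 2.1(2),
$$I\Big(\operatorname*{Res}_{t=x}f\,W[\varphi]\Big)=\sum_m\frac{I\big(f^{(m)}(x)\,g_m\big)}{m!}=I\Big(f(x)\sum_m\frac{(-\nabla_j)^mg_m}{m!}\Big)=0 .$$

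*At the marked points.* The residue theorem now gives
$$\sum_kI\Big(\operatorname*{Res}_{t=z_k}f\,W[\varphi]\Big)=0 .$$
For $f=(t-z_1)^{-1}$, the residue at $z_1$ is $R_{1,s}$, and the residue at $z_k\neq z_1$ is $-\sum_{i=1}^sR_{k,s-i}(z_1-z_k)^{-i}$. For $f=t^\ell$, the residue at $z_k$ is $\sum_{i=0}^{s-1}\binom\ell iz_k^{\ell-i}R_{k,s-1-i}$. These are the two identities. ∎

## 4. The Dotsenko–Fateev integrals associated to $B_2$

We now prove the differential equations for the integrand, modulo total derivatives. Proposition 2.1 then transfers them to $\mathcal H$.

### 4.1. Some conventions

Write $x$ for a screening variable of charge $\gamma e_1$, and $y$ for one of charge $\gamma e_2$. To keep homogeneity, denote the point $1$ by $w$. Attach exponents to the variables $z,w,x,y$ and to their pairs:
$$p_x=a-2\kappa,\qquad p_y=b-\kappa,\qquad p_z=p_w=0,$$
$$m_{zy}=\kappa,\quad m_{wx}=m_{xy}=2\kappa,\quad m_{yy'}=-2\kappa,\quad m_{xx'}=-4\kappa,\quad m_{zx}=m_{wy}=m_{zw}=0 .$$
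Then $\mathcal H(z)$ is the integral over the screening variables, at $w=1$, of
$$\Omega=\prod_{u\text{ screening}}|u|^{2p_u-2}\prod_{\{u,v\}}|u-v|^{2m_{uv}} .$$

On the ring $\mathcal R$ generated by all $u^{\pm1}$ and $(u-v)^{-1}$, define
$$D_u=u\partial_u+p_u+\sum_{v\ne u}m_{uv}\frac u{u-v}.$$
These operators commute, being the $u\partial_u$ conjugated by $\prod u^{p_u}\prod(u-v)^{m_{uv}}$.

Write $R\equiv R'$ if $R-R'\in\sum_{u\text{ screening}}D_u\mathcal R$. This relation is preserved by $\Theta=D_z$, by $D_w$, and by multiplication by $t=z/w$.

**Lemma 4.1.** *Assume that the integral defining $\mathcal H$ converges absolutely. Then $\mathcal H$ is smooth. If $L(z,\theta)=\sum_iz^iL_i(\theta)$, with polynomials $L_i$, satisfies $L(t,\Theta)1\equiv0$, then $L(z,\theta)\mathcal H=0$.*

*Proof.* Fix $z_0$. Let $\xi\in C_c^\infty(\mathbb C\setminus\{0,1\})$ be equal to $1$ near $z_0$. For $z$ close to $z_0$, substitute $u\mapsto u+(z-z_0)\xi(u)$ in every screening variable. This diffeomorphism fixes $0$ and $1$ and sends $z_0$ to $z$. It multiplies each distance $|u-v|$ by
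$$\Big|1+(z-z_0)\frac{\xi(u)-\xi(v)}{u-v}\Big|,$$
and the difference quotient is bounded. So the integrand becomes the integrand at $z_0$ times a factor whose derivatives in $z,\bar z$ are uniformly bounded. Hence $\mathcal H$ is smooth, and $\int|\Omega|$ is bounded for $z$ in a small disc $O$ about $z_0$.

Set $w=1$. Apply Proposition 2.1 with marked points $0,1$, with $z$ as an extra integration variable, and with $X_0=\{z\in O\}$. Then $\Theta=z\nabla_z$, and $D_uR=\nabla_u(uR)$ for a screening variable $u$.

Take $\chi\in C_c^\infty(O)$. By the hypothesis and property (2), $I(\chi\cdot L(z,\Theta)1)=0$. By property (2) in the variable $z$ and then property (1), the same quantity equals $\int(L^{\mathsf T}\chi)\,\mathcal H\,d^2z$, where $L^{\mathsf T}$ is the formal transpose. So $L\mathcal H=0$. ∎

### 4.2. Paths

We run one computation for the two kernels
$$k(u,v)=\frac u{u-v}-\iota,\qquad\iota\in\{0,1\}.$$
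For a set $S$ of variables put
$$\lambda_\iota(S)=\sum_{u\in S}p_u+\sum_{\{u,v\}\subset S}m_{uv}+\iota\sum_{u\in S,\,v\notin S}m_{uv}.$$
If $R$ is homogeneous of degree zero and depends only on the variables in $S$, Euler's identity gives
$$\sum_{u\in S}D_uR=R\Big(\lambda_\iota(S)+\sum_{u\in S,\,v\notin S}m_{uv}\,k(u,v)\Big).\tag{4.1}$$
When $S$ contains all the variables,
$$\lambda_\iota(S)=n_1a+n_2b-2\kappa n_1(n_1-1)-\kappa n_2(n_2-1)+2\kappa n_1n_2=\delta .$$
The last equality holds because (1.1) gives $\Delta_{\alpha_3}=\Delta_{\alpha^*+\alpha_1+\alpha_2+\gamma(n_1e_1+n_2e_2)}$. Thus
$$(\Theta+D_w)R\equiv\delta R\quad\text{for every $R$ of degree zero.}\tag{4.2}$$

Define the *path* $[u_0\cdots u_l]=k(u_0,u_1)\cdots k(u_{l-1},u_l)$. Both kernels satisfy
$$k(u,u')\big(k(u,v)-k(u',v)\big)=k(u,v)\,k(v,u').$$
So multiplying a path by $k(u_j,v)-k(u_{j+1},v)$ inserts $v$ after $u_j$, and multiplying by $k(u_l,v)$ appends it. Summation by parts yields
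$$[u_0\cdots u_l]\sum_jm_{u_jv}\,k(u_j,v)=\sum_jM_j\,[u_0\cdots u_j\,v\,u_{j+1}\cdots u_l],\qquad M_j=\sum_{i\le j}m_{u_iv}.\tag{4.3}$$

For a word in the letters $z,w,x,y$, let $[\![\cdots]\!]$ be the sum of the corresponding paths over all choices of distinct screening variables of the indicated types. An empty sum is zero. We also set
$$\Gamma=[\![zyxyw]\!]+[\![zyxwy]\!]=\sum_{x,\ y\ne y'}k(z,y)\,k(y,x)\,k(x,w)\,k(x,y').$$

**Lemma 4.2.** *For either kernel, writing $\lambda=\lambda_\iota$,*
$$\begin{aligned}
(\Theta-\lambda(z))\,1&=\kappa[\![zy]\!], & (D_w-\lambda(w))\,1&=2\kappa[\![wx]\!],\\
(\Theta-\lambda(zy))[\![zy]\!]&\equiv2\kappa[\![zyx]\!], & (D_w-\lambda(wx))[\![wx]\!]&\equiv2\kappa[\![wxy]\!],\\
(\Theta-\lambda(zyx))[\![zyx]\!]&\equiv\kappa[\![zyxy]\!]+2\kappa[\![zyxw]\!],\qquad & (\delta-\lambda(zyxw))[\![zyxw]\!]&\equiv\kappa\Gamma,\\
(\Theta-\lambda(zyxy))[\![zyxy]\!]&\equiv2\kappa\Gamma .
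\end{aligned}$$

*Proof.* Apply (4.1) to a path, with $S$ its set of variables. Modulo $\equiv$, the left side is $\Theta$, $D_w$ or $\delta$ applied to the path, according to whether $S$ contains $z$, $w$ or both. For each screening variable $v\notin S$, use (4.3). The numbers $M_j/\kappa$ are as follows, with initial segments for shorter words.

| word | $v$ of type $y$ | $v$ of type $x$ |
|---|---|---|
| $zyxy$ | $1,-1,1,-1$ | $0,2,-2,0$ |
| $zyxw$ | $1,-1,1,1$ | $0,2,-2,0$ |
| $wx$ | $0,2$ | $2,-2$ |

Inserting a letter just before or just after an equal letter produces the same word. The two coefficients are opposite in every such case, so these terms cancel after summation.

The remaining insertions append one letter to $z$, $zy$, $zyx$, $w$ or $wx$, or contribute $\kappa\Gamma$ for $zyxw$. Finally, $v=w$ contributes the factor $2\kappa\,k(x,w)$ for the words $zyx$ and $zyxy$. This accounts for all the terms displayed. ∎

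### 4.3. From paths to differential equations

*Proof of Theorem 1.2 and Proposition 1.3.* The constants are $\lambda_0(w)=0$, $\lambda_0(wx)=a$, and:

| word | $z$ | $zy$ | $zyx$ | $zyxy$ | $zyxw$ |
|---|---|---|---|---|---|
| $\lambda_0$ | $0$ | $b$ | $a+b$ | $a+2b$ | $a+b+2\kappa$ |
| $(\lambda_1-\lambda_0)/\kappa$ | $n_2$ | $2n_1-n_2+1$ | $n_2-2n_1+3$ | $4-n_2$ | $n_2-1$ |

When a word needs more variables than are available, its relation in Lemma 4.2 reads $0\equiv0$, and we use the value in this table.

The first four values of $\lambda_0$ are the roots of $P_0$. By (1.1),
$$A_k=\tfrac\gamma2\langle\alpha^*+\alpha_1+\alpha_2-Q,h_1-h_k\rangle-2\kappa\langle n_1e_1+n_2e_2,h_k\rangle ,$$
so the first four values of $\lambda_1$ are $-A_1,\dots,-A_4$, the roots of $P_\infty$.

Chain the four relations in the left column of Lemma 4.2, and eliminate $\Gamma$ with the last relation on the right. This gives
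$$\prod_{S=z,\,zy,\,zyx,\,zyxy}\big(\Theta-\lambda(S)\big)\,1\equiv4\kappa^3\big(\Theta+\delta-\lambda(zyxy)-\lambda(zyxw)\big)[\![zyxw]\!].$$
Set
$$G=4\kappa^3\sum_{x,y}\frac{wxy}{(z-y)(y-x)(x-w)} .$$
Then $4\kappa^3[\![zyxw]\!]$ equals $tG$ for $\iota=0$ and $G$ for $\iota=1$. We obtain
$$P_0(\Theta)1\equiv(\Theta+c)(tG),\qquad P_\infty(\Theta)1\equiv(\Theta+c-3\kappa)G.\tag{4.4}$$

For a third relation take $\iota=0$. Clearing denominators shows that
$$\frac{xy\,(z-w)}{(z-y)(y-x)(x-w)}=[zyx]-[zy][wx]+[wxy].$$
The first two rows of Lemma 4.2 give
$$2\kappa^2[\![zyx]\!]\equiv\Theta(\Theta-b)1,\qquad 2\kappa^2[\![zy]\!][\![wx]\!]=D_w\Theta1,\qquad4\kappa^2[\![wxy]\!]\equiv D_w(D_w-a)1 .$$
Replacing $D_w$ by $\delta-\Theta$ according to (4.2), we find
$$(t-1)G\equiv\kappa\,U(\Theta)1.\tag{4.5}$$

It remains to eliminate $G$. Since $\Theta t=t(\Theta+1)$, the relations (4.4) give
$$\big(P_0(\Theta)-tP_\infty(\Theta)\big)1\equiv(1+3\kappa)\,tG .$$
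Multiplying by $1-t$ and using (4.5),
$$\Big((1-t)\big(P_0(\Theta)-tP_\infty(\Theta)\big)+\kappa(1+3\kappa)\,t\,U(\Theta)\Big)1\equiv0 .$$
This is the operator (1.3), so $\mathcal D\mathcal H=0$ by Lemma 4.1.

If instead we subtract the two relations (4.4) and use (4.5), we get $G\equiv\Pi(\Theta)1$. Substituting this in (4.5) and applying Lemma 4.1 gives the equation of Proposition 1.3. The table shows that $P_0-P_\infty=8\kappa\theta^3+\cdots$, and $U=5\theta^2+\cdots$. Hence $\Pi$ is a monic cubic.

Finally, the exponents of $\mathcal D$ at $0$ and $\infty$ are read from $P_0$ and $P_\infty$. Near $z=1$ write
$$\mathcal D=(1-z)^2P_\infty+(1-z)(P_0-P_\infty)+\kappa(1+3\kappa)\,zU .$$
The three terms have orders $4$, $3$ and at most $2$, so the singularity is regular. Its indicial polynomial is
$$\mu(\mu-1)\big[(\mu-2)(\mu-3)-8\kappa(\mu-2)+5\kappa(1+3\kappa)\big]=\mu(\mu-1)(\mu-2-5\kappa)(\mu-3-3\kappa).\qquad∎$$

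**Remark 4.3 (convergence).** Let $S$ be the set of all screening variables, assumed nonempty. Convergence at $0$ and at $\infty$ requires $\operatorname{Re}\lambda_1(S)<0<\operatorname{Re}\lambda_0(S)$. Since $\lambda_1(S)-\lambda_0(S)=\kappa(2n_1+n_2)$, this forces $\operatorname{Re}\gamma^2<0$. A convergent example is $n_1=n_2=1$ with $-\frac12<\kappa<0$ and $p_x=p_y=-2\kappa$. The relations (4.4) and (4.5) hold for all parameters, and the equations pass to analytic continuations of $\mathcal H$ in the parameters.

**Remark 4.4 (the constants printed in [Cer]).** The formula for $B_k$ there has $\alpha_2$ where the weight $\alpha_1$ at the origin is needed. The coefficient of $-z$ in (1.3) is expanded in Appendix C of [Cer], apparently in the variable $\theta-1$. Read in the variable $\theta$, its cubic term would make $z=1$ an irregular singularity. After the shift, its cubic term agrees with ours, as does its constant term at $A_1=A_2=B_1=B_2=0$. We have not compared all the other terms, and the proof does not use them. The factor $1+3\kappa$ explains the simplification at $\gamma^2=-\frac43$ observed there.

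## References

- [Ao] K. Aomoto, *Jacobi polynomials associated with Selberg integrals*, SIAM J. Math. Anal. 18 (1987), 545–549.
- [At] M. F. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. 23 (1970), 145–150.
- [Ba] D. Barlet, *On principal value and standard extension of distributions*, arXiv:2204.01309.
- [BG] I. N. Bernstein, S. I. Gelfand, *Meromorphic property of the functions $P^\lambda$*, Funct. Anal. Appl. 3 (1969), 68–69.
- [BPZ] A. A. Belavin, A. M. Polyakov, A. B. Zamolodchikov, *Infinite conformal symmetry in two-dimensional quantum field theory*, Nucl. Phys. B 241 (1984), 333–380.
- [BVZ] M. Bocardo-Gaspar, W. Veys, W. A. Zúñiga-Galindo, *Meromorphic continuation of Koba–Nielsen string amplitudes*, arXiv:1905.10879.
- [Cer] B. Cerclé, *W-algebras, Gaussian Free Fields and $\mathfrak g$-Dotsenko–Fateev integrals*, arXiv:2412.12657.
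- [CKR] S. Chiantese, A. Klemm, I. Runkel, *Higher order loop equations for $A_r$ and $D_r$ quiver matrix models*, arXiv:hep-th/0311258.
- [DF] V. S. Dotsenko, V. A. Fateev, *Conformal algebra and multipoint correlation functions in 2D statistical models*, Nucl. Phys. B 240 (1984), 312–348.
- [FF] B. Feigin, E. Frenkel, *Integrals of motion and quantum groups*, Lecture Notes in Math. 1620 (1996), 349–418.
- [FL] V. A. Fateev, A. V. Litvinov, *Correlation functions in conformal Toda field theory I*, JHEP 11 (2007), 002.
- [He] K. Hepp, *Proof of the Bogoliubov–Parasiuk theorem on renormalization*, Comm. Math. Phys. 2 (1966), 301–326.
- [Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.
- [HL] M. Herrera, D. Lieberman, *Residues and principal values on complex spaces*, Math. Ann. 194 (1971), 259–294.
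- [Iv] A. Ivanova, *Differential equations for Dotsenko–Fateev integrals: the case of degenerate fields $\Phi_{n,1}$*, arXiv:2609.18410.
- [Mi] K. Mimachi, *The irreducibility of the monodromy representation associated with the Dotsenko–Fateev equation*, Comm. Math. Phys. 405 (2024), 71.
- [SV] V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991), 139–194.
- [Yao] Y.-A. Yao, *Compactified imaginary Toda theory*, arXiv:2605.25494.
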